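\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\tens}{\otimes}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\pr}{\operatorname{\mathit{pr}}}
\newcommand{\gSL}{\operatorname{\mathbf{SL}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gSpin}{\operatorname{\mathbf{Spin}}}
\newcommand{\gAut}{\operatorname{\mathbf{Aut}}}
\newcommand{\gInv}{\operatorname{\mathbf{Inv}}}
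\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\title[Motivic decomposition]
{Motivic decomposition of Albert norm varieties \\
and of compactified exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We find the complete motivic decomposition of the norm varieties of degree $4$ symbols modulo $3$ that arise from Albert algebras. We do the same for equivariant compactifications of all torsors under the groups of types $F_4$ and $E_6$ of an Albert division algebra (modulo $3$) and under the groups of type $E_8$ with nontrivial mod $5$ Rost invariant (modulo $5$). The Chow rings of these groups, localized at the same primes, are computed.
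\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $p$ be an odd prime and $F$ a field of characteristic $0$. We write $\Ch$ for Chow groups modulo $p$ and $M(X)$ for the Chow motive of $X$ with coefficients in $\F_p$. A motive is \emph{split} if it is a finite sum of Tate motives. A variety is \emph{$p$-isotropic} if it has a closed point of degree prime to $p$, and \emph{$p$-anisotropic} otherwise.

A \emph{norm variety} of a class $s\in H^n(F,\mu_p^{\tens(n-1)})$ is a smooth projective geometrically irreducible variety of dimension $p^{n-1}-1$ that is $p$-isotropic exactly over the fields killing $s$. If $s$ is a nonzero symbol, the motive of such a variety has an indecomposable summand, the \emph{Rost motive of degree $n$}, which turns into
\[
\F_p\oplus\F_p(b)\oplus\cdots\oplus\F_p((p-1)b),\qquad b=(p^{n-1}-1)/(p-1),
\]
as soon as $s$ vanishes (see \cite[\S\S3, 4]{KM13}).

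N.~Karpenko and A.~Merkurjev raised in \cite{KM} the problem of describing the complement to the Rost motive. The model is M.~Rost's theorem on norm quadrics, where the complement consists of shifts of a Rost motive of degree $n-1$. Completing the work of N.~Semenov \cite{Sem08} on the case $p=3$, they proved the analogous statement for $n=3$ and every $p$. Their varieties are compactifications of torsors under $\gSL_1(D)$, where $D$ is a division algebra of degree $p$, and the proof rests on a computation of the Chow ring of $\gSL_1(D)$.

For odd $p$ and $n\geq4$, one family of homogeneous norm varieties is known. It belongs to $p=3$, $n=4$, and is given by the equation $N=c$, where $N$ is the norm of an Albert algebra $J$ and $c\in F^\times$ (see \cite{Rost02} and \cite[\S4]{Sem16}). The corresponding class is $g_3(J)\cup(c)$, where $g_3$ is the Serre-Rost invariant. Our first result solves the problem for this family (see Theorem \ref{albertmain}):

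\begin{theorem}\label{intro1}
Let $J$ be an Albert division algebra, $S$ the variety of Borel subgroups of $\gAut(J)$, and $X$ a smooth compactification of the variety $N=c$ such that $M(X)$ is split over $F(S)$. Then $M(X)$ is the direct sum of the Rost motive of $g_3(J)\cup(c)$ and of shifts of the Rost motive of $g_3(J)$.
\end{theorem}

An explicit $X$, with all multiplicities, is given in Example \ref{explicit}.

We then replace $\gSL_1(D)$ by exceptional groups. Let us say that $G$ is a group of \emph{Rost type} in each of the following three cases:

\smallskip
\noindent $(F_4)$ $p=3$ and $G=\gAut(J)$ for an Albert division algebra $J$;

\noindent $(E_6)$ $p=3$ and $G=\gInv(J)$ is the group of isometries of the norm of such a $J$;

\noindent $(E_8)$ $p=5$ and $G$ is of type $E_8$ with nonzero mod $5$ Rost invariant.
\smallskip

Chow rings of split groups were determined in \cite{Kac}; for quasi-split groups see \cite{AG}. Groups of Rost type are anisotropic, and their Chow rings are much larger than the ring $\Z_{(p)}[x]/(px,x^p)$ of the split form (see Theorem \ref{chow}):

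\begin{theorem}\label{intro2}
For a group $G$ of Rost type, the ring $\CH(G)\tens\Z_{(p)}$ is
\[
\begin{array}{lll}
(F_4) & \Z_{(3)}[x,y]/(3x,\,3y,\,x^9,\,y^3), & \deg(x,y)=(4,10);\\[2pt]
(E_6) & \Z_{(3)}[x,y,z]/(3x,\,3y,\,3z,\,x^9,\,y^3,\,z^3), & \deg(x,y,z)=(4,10,13);\\[2pt]
(E_8) & \Z_{(5)}[x,y]/(5x,\,5y,\,x^{25},\,y^5), & \deg(x,y)=(6,26).
\end{array}
\]
\end{theorem}

Put $\mathcal D=\{p+1,\,p^2+1,\,p^2+p\}$, with $13$ added in the case $(E_6)$. For $I\subset\mathcal D$, let
\[
P_I(t)=\prod_{d\in I}\big(1+t^d+\cdots+t^{(p-1)d}\big).
\]
Our last result covers arbitrary torsors (see Theorem \ref{torsormain}):

\begin{theorem}\label{intro3}
Let $G$ be a group of Rost type, $E$ a $G$-torsor, and $S$, $S'$ the varieties of Borel subgroups of $G$ and of its twist by $E$. Let $X$ be a smooth compactification of $E$ such that $M(X)$ is split over $F(S\times S')$. Then $X$ satisfies the nilpotence principle, and each indecomposable summand of $M(X)$ is a shift of the upper motive $\cU$ of $X$ or of the upper motive of $S\times S'$.

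If $S$ stays $p$-anisotropic over $F(E)$, there is a subset $I\subset\mathcal D$ such that the shifts of $\cU$ in $M(X)$ are counted by $P_{\mathcal D\setminus I}$ and the Tate summands of $\cU_{F(E)}$ by $P_I$. The canonical $p$-dimension of $X$ is then $(p-1)\sum_{d\in I}d$. For $E_8$ it is $0$, $24$, $128$ or $248$.
\end{theorem}

The assumption on $X$ holds for the twists of all smooth equivariant compactifications of the split group (see Example \ref{twist}).

We do not solve the problem of \cite{KM} for arbitrary $n$ and $p$. Our arguments need a transitive group action, and none is known on the other norm varieties.

Two devices are taken from \cite{KM}: the Chow groups modulo the points that split $G$, and the passage from the class of the identity to the class of the diagonal. The set $I$ is modelled on the $J$-invariant of torsors under split groups \cite{PSZ} and on its Hopf-theoretic form \cite{PS}. In \cite{KM}, the class of the identity is a power of one cycle, by a theorem of Rost. This is no longer so for $F_4$ and $E_8$. We produce a second cycle by a Steenrod operation and compute the required intersection number at the fixed points of a non-toral subgroup $(\Z/p\Z)^3$. On the variety $N=1$, which is not a group, the squaring map replaces the group law.

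\section{The category of $S$-motives}\label{smotives}

In this section $S$ is the variety of Borel subgroups of a semisimple group of inner type. By \cite{PSZ} and \cite{CM}, the motive $M(S)$ is a sum of shifts of a single motive $\cR_S$, the upper motive of $S$, whose endomorphism ring is local.

As in \cite[\S9]{KM}, for a variety $Y$ we set
\[
\Ch_S(Y)=\operatorname{Coker}\big(\pr_*:\Ch(Y\times S)\to\Ch(Y)\big).
\]
Thus we factor out the classes of the points $u\in Y$ such that $S_{F(u)}$ is $p$-isotropic. Being a cokernel, $\Ch_S$ inherits proper push-forwards, flat pull-backs, localization sequences and specializations. On smooth varieties it also inherits products, all pull-backs and, by the Riemann-Roch formula for $\pr$, the Steenrod operations $P^i$.

We call a smooth irreducible variety $Y$ \emph{$S$-complete} if it has a smooth compactification $X$ such that $S_{F(u)}$ is $p$-isotropic for all $u\in X\setminus Y$. Then $\Ch_S(X\times Z)=\Ch_S(Y\times Z)$ for every $Z$. Hence any morphism from $Y$ to a smooth variety has a push-forward, defined by means of its graph and satisfying the projection formula. In particular, if $S$ is $p$-anisotropic, we have the degree map $\deg:\Ch_S(Y)\to\F_p$.

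An $S$-complete variety $Y$ is \emph{$S$-split} if the class of its diagonal in $\Ch_S(Y\times Y)$ has the form $\Delta_Y=\sum a_i\times b_i$.

\begin{lemma}\label{kunneth}
Let $S$ be $p$-anisotropic and $Y$ be $S$-split. Then $\Ch_S(Y)$ is spanned by the $b_i$, the degree pairing on it is perfect, and
\[
\Ch_S(Z\times Y)=\Ch_S(Z)\tens\Ch_S(Y)
\]
for every smooth $Z$. If $K/F$ is a field extension with $S_K$ $p$-anisotropic, then $\Ch_S(Y_K)=\Ch_S(Y)$.
\end{lemma}

\begin{proof}
Each $\xi\in\Ch_S(Z\times Y)$ equals $\sum\pr_*\big(\xi\cdot(1\times a_i)\big)\times b_i$. For $Z=\Spec F$ this gives the first two statements. It also gives the surjectivity in the last two. For the injectivity, pair with a dual basis of $\Ch_S(Y)$.
\end{proof}

We shall use Rost's lemma \cite[Theorem 67.1]{EKM}: an endomorphism of $M(X)$ that vanishes over the residue fields of all points of $X$ is nilpotent. If $X$ is irreducible, vanishing over $F(X)$ is enough, by specialization. In the rest of the section, $X$ is smooth, projective and geometrically irreducible.

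\begin{lemma}\label{product}
If $M(X)$ is split over $F(S)$, then $M(X\times S)$ is a sum of shifts of $\cR_S$.
\end{lemma}

\begin{proof}
Lift a homogeneous basis of $\Ch(X_{F(S)})$ and its dual basis to $X\times S$. The lifts are correspondences over $S$, in both directions, between $M(X\times S)$ and a sum of shifts of $M(S)$. Both compositions are the identity at the generic point of $S$, and therefore at each point of $S$. By Rost's lemma they are unipotent.
\end{proof}

\begin{lemma}\label{vanish}
Let $\pi$ be a projector on $X$ whose class in $\Ch_S(X\times X)$ vanishes over $F(X)$. Then $(X,\pi)$ is a summand of $M(X\times S)$.
\end{lemma}

\begin{proof}
By specialization, $\pi$ acts as zero on $\Ch_S(X_{F(u)})$ for all $u\in X$. The localization sequence and Noetherian induction show that $\pi$ acts as zero on $\Ch_S(Z\times X)$ for all closed $Z\subset X$. Applying this to $\Delta_X$, we get $\pi=0$ in $\Ch_S(X\times X)$. This says that $\pi$ factors through $\pr:M(X\times S)\to M(X)$.
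\end{proof}

\begin{proposition}\label{criterion}
Let $S$ be $p$-anisotropic, $X$ be $S$-split and $M(X)$ be split over $F(S)$. Then $M(X)$ is the sum of a split motive with Chow group $\Ch_S(X)$ and of shifts of $\cR_S$. Moreover, $X$ satisfies the nilpotence principle.
\end{proposition}

\begin{proof}
Lift the $a_i$ and $b_i$ to $\Ch(X)$. The correspondence $\sum a_i\times b_i$ factors through a split motive $T$, and $\Delta_X-\sum a_i\times b_i$ factors through $M(X\times S)$. So $M(X)$ is a summand of $T\oplus M(X\times S)$. The first statement follows from Lemma \ref{product} and the Krull-Schmidt theorem, as $\Ch_S(\cR_S)=0$.

Let $f\in\End M(X)$ vanish over a field extension. Then $f$ is numerically trivial, so $f=0$ in $\Ch_S(X\times X)$ by Lemma \ref{kunneth}. Write $f=\pr\circ\,\theta$ with $\theta:M(X)\to M(X\times S)$. As $M(X)$ is split over $F(S)$, we have $f_{F(S)}=0$, and $(f\tens\id_S)^m=0$ for some $m$ by Rost's lemma. Hence $f^{m+1}=\pr\circ(f\tens\id_S)^m\circ\theta=0$.
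\end{proof}

\begin{corollary}\label{nilp}
If the assumptions of Proposition \ref{criterion} hold over $F(X)$, then $X$ satisfies the nilpotence principle, and $M(X)$ is a finite sum of motives with local endomorphism rings.
\end{corollary}

\begin{proof}
The first statement follows from the proposition and Rost's lemma. Consequently, $\End M(X)$ has a nil ideal with finite quotient.
\end{proof}

\section{Groups of Rost type}

From now on, $G$ is a group of Rost type, $e$ its identity, $S$ its variety of Borel subgroups and $\cR=\cR_S$. The following facts are known for every field extension $K/F$.

The variety $S_K$ is $p$-isotropic if and only if $G_K$ is not of Rost type, and this is the case if the group $G_K$ is isotropic. For $F_4$ and $E_8$ see \cite[Proposition 9]{DG} and \cite[\S40]{KMRT}. If $\gInv(J)_K$ is isotropic, then $N$ vanishes on a vector of nonzero weight, so $J_K$ is reduced and splits in an extension of degree at most $2$. Note that $\gAut(J)$ and $\gInv(J)$ are split by the same fields and give the same theory $\Ch_S$.

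By \cite{PSZ}, $\cR$ is a Rost motive of degree $3$. In particular, $S$ has a closed point of degree not divisible by $p^2$ (see \cite[\S3]{KM13}).

\begin{lemma}\label{infinity}
Let $E$ be a $G$-torsor or, for $p=3$, the variety $N=c$. Let $X$ be any smooth compactification of $E$ and $u\in X\setminus E$. Then $S_{F(u)}$ is $p$-isotropic. In particular, $E$ is $S$-complete.
\end{lemma}

\begin{proof}
Put $K=F(u)$ and suppose that $S_K$ is $p$-anisotropic. As $X$ is smooth, there is a point $w\in E(K((t)))$ specializing to $u$. It suffices to show that $w\in E(K[[t]])$. For the variety $N=c$ this holds because $N_K$ is anisotropic.

Let $E$ be a torsor. The group $G$ is anisotropic over $K((t))$, so the set $E(K((t)))\simeq G(K((t)))$ is bounded by the Bruhat-Tits-Rousseau theorem \cite{Prasad}. That is, for $f\in K[E]$, the valuation of $f$ is bounded from below on this set. The substitution $t\mapsto t^m$ multiplies the valuation of $f(w)$ by $m$. Hence this valuation is nonnegative.
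\end{proof}

\begin{lemma}\label{dimzero}
In the cases $(F_4)$ and $(E_8)$, every $0$-cycle $\xi\in\Ch_S(G)$ equals $\deg(\xi)\cdot[e]$.
\end{lemma}

\begin{proof}
Using norms, we reduce to proving that $[g]=[e]$ in $\Ch(G)$ for $g\in G(F)$, where all finite extensions of $F$ have $p$-power degree. Since $G(F)$ is dense, $g$ is a product of two regular semisimple elements. So we may assume that $g$ lies in a maximal torus $T$.

The Galois group acts on the roots of $T$ through a $p$-subgroup of the Weyl group. A Sylow $p$-subgroup has order $p^2$ and lies in the Weyl group of a subsystem of type $2A_{p-1}$. Hence $T$ is contained in a subgroup
\[
H=\big(\gSL_1(D_1)\times\gSL_1(D_2)\big)/\mu_p
\]
of $G$, with algebras $D_i$ of degree $p$ and with $\mu_p$ mapping injectively to both factors. The Lie algebra of $G$ contains, with multiplicity one, an $H$-module of type $V_1\tens\operatorname{Sym}^2V_2$ (for $F_4$) or $V_1\tens\Lambda^2V_2$ (for $E_8$), where the $V_i$ are $p$-dimensional. Its Tits algebra is therefore trivial, so $D_1$ and $D_2$ generate the same subgroup of the Brauer group. Thus they have the same reduced norms over every field.

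The fiber of $H\to\gPGL_1(D_1)$ over the class of an element $d$ is the $\gSL_1(D_2)$-torsor given by a power of $\Nrd(d)$, so it is trivial. Hence $H$ is birational to $\gPGL_1(D_1)\times\gSL_1(D_2)$. By \cite[Proposition 11]{CTS} and the theorems of Voskresenski\u{\i} and Wang, $H(F)/R\simeq\operatorname{SK}_1(D_2)=1$. So $g$ is $R$-equivalent to $e$.
\end{proof}

\section{Primitive cycles}\label{primitive}

Let $\cG$ be an absolutely simple simply connected group scheme over a smooth variety. The canonical central extension of $\cG$ by $K_2$ (see \cite[\S\S4, 7]{BD}) has a class
\[
q\in H^1(\cG,K_2)=H^{3,2}(\cG,\Z),
\]
compatible with base change. It is \emph{primitive}, i.e., its pull-back under the product map is $q\times1+1\times q$. Let $\beta$ be the Bockstein and $P^i$ the motivic Steenrod operations \cite{Voe}. We define
\[
x=\beta P^1(q)\in\Ch^{p+1}(\cG),\qquad y=P^p(x)\in\Ch^{p^2+1}(\cG).
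\]
Both cycles are primitive. The integral Bockstein provides a lift $\tilde x\in\CH^{p+1}(\cG)$ of $x$ with $p\tilde x=0$. By the Adem relation $P^1P^p=P^{p+1}$, we have
\begin{equation}\label{adem}
P^p(x)=y,\qquad P^1(y)=x^p.
\end{equation}

\begin{example}\label{split}
Let $G_0$ be the split form of $G$. Restricting to the subgroup $\gSL_2$ of a long root, we see that over $\C$ the class $q$ realizes to a generator of $H^3(G_0(\C),\Z)$. The operation $\beta P^1$ is nonzero on this generator \cite[Ch.~VII]{MT}. On the other hand, the ring $\Ch(G_0)$ has a single generator, of codimension $p+1$ \cite{Kac}, and does not depend on the base field. Hence $\tilde x$ generates the ring $\CH(G_0)\tens\Z_{(p)}$.
\end{example}

\section{A fixed point computation}

In this section $G$ is of type $F_4$ or $E_8$. In both cases $\dim G=2(p^3-1)$, which is the codimension of
\[
x^{p^2-1}y^{p-1}=(x\cdot y\cdot x^p)^{p-1}.
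\]

\begin{theorem}\label{top}
The cycle $x^{p^2-1}y^{p-1}$ is a nonzero multiple of $[e]$ in $\Ch_S(G)$.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to $\C$.} Let $G_0$ be the split group over $\Q$, $X_0$ its wonderful compactification, and $W\to B$ a versal $G_0$-torsor, with $W$ an open subset of a representation whose complement has large codimension. Letting $G_0$ act by conjugation, we form
\[
\cG=(G_0\times W)/G_0\ \subset\ \cX=(X_0\times W)/G_0.
\]
Extend $x$ and $y$ from $\cG$ to cycles $\bar x$ and $\bar y$ on $\cX$. The cycle $\xi=\bar x^{p^2-1}\bar y^{p-1}$ has the same degree $\delta\in\F_p$ on all fibers of the smooth projective morphism $\cX\to B$. As $G_0=\gAut(G_0)$, the group $G$ is the fiber of $\cG$ at an $F$-point of $B$. By Lemmas \ref{infinity} and \ref{dimzero}, we have $x^{p^2-1}y^{p-1}=\delta[e]$. We compute $\delta$ over $\C$, in singular cohomology with coefficients in $\F_p$.

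\medskip

\noindent\emph{Step 2: fixed points.} The group $G_0(\C)$ contains a non-toral subgroup $A\simeq(\Z/p\Z)^3$ equal to its own centralizer \cite{Griess}. It lies in no proper parabolic subgroup, for otherwise it would centralize the center of a Levi subgroup. Each boundary orbit of $X_0$ maps equivariantly to a variety of proper parabolic subgroups. So the fixed points of $A$ on $X_0$ are the elements of $A$. The tangent representation at each of them is the Lie algebra of $G_0$, which has no nonzero $A$-invariants.

Write $H^*(BA)=\Lambda(u_1,u_2,u_3)\tens\F_p[v_1,v_2,v_3]$ with $v_i=\beta u_i$. The Euler class $\varepsilon$ of the Lie algebra is a nonzero polynomial in the $v_i$. The localization formula \cite[\S5.3]{AP} gives
\begin{equation}\label{loc}
\delta\cdot\varepsilon=\sum_{a\in A}\big(x_a\,y_a\,x_a^p\big)^{p-1},
\end{equation}
where $x_a,y_a\in H^*(BA)$ are the restrictions of $x,y$ to the fixed point $a$.

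\medskip

\noindent\emph{Step 3: the values of $x$ and $y$.} In the degrees that concern us, $\cG(\C)$ is the free loop space of $BG_0(\C)$. Its integral $H^3$ maps isomorphically to $H^3(G_0(\C),\Z)$. By Example \ref{split}, $q$ is therefore obtained from a generator $\kappa$ of $H^4(BG_0(\C),\Z)$ by integration over the loop. By \cite[Proposition 3.2]{KY},
\[
\kappa|_{BA}=\lambda\,\beta(u_1u_2u_3)\quad\text{with }\lambda\in\F_p^\times.
\]

The fixed point $a=(a_1,a_2,a_3)$ corresponds to the map $BA\times S^1\to BA$ induced by the homomorphism $A\times\Z\to A$, $(a',n)\mapsto a'+na$. Pull-back followed by integration over $S^1$ is, up to sign, the derivation of $H^*(BA)$ with $u_i\mapsto a_i$ and $v_i\mapsto0$. So the restriction of $q$ to $a$ is
\[
\pm\lambda\,\beta(a_1u_2u_3-a_2u_1u_3+a_3u_1u_2).
\]
We have $\beta P^1\beta(u_iu_j)=v_i^pv_j-v_iv_j^p$. Write $v^m$ for the row $(v_1^m,v_2^m,v_3^m)$. Up to a common factor $\pm\lambda$, we get
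\[
x_a=\det(a,v,v^p),\qquad y_a=\det(a,v,v^{p^2}),\qquad x_a^p=\det(a,v^p,v^{p^2}).
\]

\medskip

\noindent\emph{Step 4: the sum.} View these three determinants as linear forms $\ell_1,\ell_2,\ell_3$ in $a$ over the field $k=\F_p(v_1,v_2,v_3)$. They are linearly independent, because $\det(v,v^p,v^{p^2})\neq0$. The sum over $\F_p^3$ of a form of degree $3(p-1)$ is minus its coefficient at $(a_1a_2a_3)^{p-1}$. This monomial spans the top component of the algebra
\[
k[a_1,a_2,a_3]/(a_1^p,a_2^p,a_3^p)=k[\ell_1,\ell_2,\ell_3]/(\ell_1^p,\ell_2^p,\ell_3^p),
\]
and so does $(\ell_1\ell_2\ell_3)^{p-1}$. Hence the right-hand side of (\ref{loc}) is nonzero, and $\delta\neq0$.
\end{proof}

\section{Albert varieties}\label{albert}

Let $p=3$, $J$ an Albert division algebra and $G=\gInv(J)$. We write $E_c$ for the $26$-dimensional variety $N=c$. The quadratic operators $U_v$ of $J$ satisfy $N(U_vw)=N(v)^2N(w)$ and $U_v1=v^2$. If $N(v)=c$, the similarity $c\inv U_v$ maps $E_c$ onto $E_1$ and normalizes $G$.

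The next lemma is due to Rost \cite{Rost02}. Together with Lemma \ref{infinity}, it shows that each smooth compactification of $E_c$ is a norm variety.

\begin{lemma}\label{generic}
The class $s=g_3(J)\cup(c)$ vanishes over a field $K$ if and only if $E_c(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
If $J_K$ is reduced, both conditions hold. Otherwise every element of $J_K$ lies in a cubic subfield. This subfield kills $g_3(J)$, and the ``if'' part follows from the projection formula.

Let $s_K=0$. The class $g_3(J)$ is a symbol over an extension of degree prime to $3$. So by \cite{MS}, up to a cube, $c$ is a product of elements $N_{L/K}(l)$ with $J_L$ reduced. We have $l=N(w)$ for some $w\in J_L$, and $l$ is the multiplier of the $R$-trivial similarity $l\,U_w\inv$. By the norm principle \cite{M96}, $c$ is the multiplier of a similarity $g$ of $J_K$, and $g(1)\in E_c(K)$.
\end{proof}

We need the following result (see \cite{Rost06}, \cite[Appendix SC]{KM13} and the proof of \cite[Theorem 8.2]{KM}).

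\begin{theorem}[M.~Rost]\label{rost}
Let $X$ be a norm variety of a nonzero symbol $s$ of degree $n$, and $b=(p^{n-1}-1)/(p-1)$. There are $\sigma\in\Ch^b(X\times X)$ and $H\in\Ch^b(X_{F(X)})$ such that $\sigma_{F(X)}=H\times1-1\times H$ and $\deg H^{p-1}\neq0$. Such a $\sigma$ yields a Rost motive on $X$.
\end{theorem}

The construction of $\sigma$ uses only the class $s$ and commutes with field extensions, and $\deg H^{p-1}$ does not depend on the choices made. So it is enough that $s$ be a symbol over an extension of degree prime to $p$.

Let $m:G\times E_1\to E_1$ be the action and $o:G\to E_1$ the orbit map $g\mapsto g(1)$.

\begin{proposition}\label{h}
There is $h\in\Ch^{13}(E_1)$ with the following properties.

\noindent {\rm 1)} $m^*(h)=z\times1+1\times h$, where $z=o^*(h)$. In particular, $z$ is primitive.

\noindent {\rm 2)} $h^2=\lambda[1]$ in $\Ch_S(E_1)$ for some $\lambda\in\F_3^\times$.
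\end{proposition}

\begin{proof}
Apply Theorem \ref{rost} to a smooth compactification of $E_t$ over the rational function field $L=F(t)$. Let $\tau$ be the pull-back of $\sigma$ under
\[
G_L\times E_t\to E_t\times E_t,\qquad(g,w)\mapsto(gw,w).
\]
The source is the generic fiber of $G\times J\to\A^1$, $(g,w)\mapsto N(w)$, and $\Ch(G\times J)=\Ch(G)$. Hence $\tau$ comes from $G$. Over $K=L(E_t)$, the cycle $\tau$ is the difference of the pull-backs of $H$ under the action and under the projection.

Over $K$ there is a similarity taking $E_t$ to $E_1$. Let $h$ be the image of $H|_{E_t}$. The extension $K=F(J)$ of $F$ is purely transcendental, so it does not change Chow groups, and $h$ is defined over $F$. We have shown that $m^*(h)-1\times h$ comes from $G$. Restriction to $G\times\{1\}$ gives 1).

By Lemma \ref{infinity}, $\deg h^2\neq0$. Over any field where $J$ is a division algebra, a rational point of $E_1$ lies in the norm one torus of a cubic subfield. This torus has dimension $2$ and is rational, so the point is $R$-equivalent to $1$. Taking norms, we see that all $0$-cycles in $\Ch_S(E_1)$ are multiples of $[1]$. This proves 2).
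\end{proof}

\begin{proposition}\label{diagonal}
We have $\lambda\Delta_{E_1}=h^2\times1+h\times h+1\times h^2$ in $\Ch_S(E_1\times E_1)$. Thus $E_1$ is $S$-split and $\Ch_S(E_1)=\F_3[h]/(h^3)$.
\end{proposition}

\begin{proof}
Consider the morphism
\[
\Phi:E_1\times E_1\to E_1\times E_1,\qquad(v,w)\mapsto(U_v1,U_vw)=(v^2,U_vw).
\]
Since $U_v\in G$, Proposition \ref{h}(1) gives $\Phi^*(h\times1-1\times h)=-1\times h$. The scheme-theoretic pre-image of the diagonal is $E_1\times\{1\}$, so $\Phi^*(\Delta_{E_1})=1\times[1]$. By Proposition \ref{h}(2), $\Phi^*$ kills $\lambda\Delta_{E_1}-(h\times1-1\times h)^2$.

The morphism $\Phi$ is an automorphism followed by squaring on the first factor. The square roots of a general element of $E_1$ lie in the cubic \'etale algebra it generates. Geometrically there are $8$ of them, and $4$ have norm $1$. Hence $\Phi$ is generically finite of degree $4$. As $E_1\times E_1$ is $S$-complete, $\Phi_*$ is defined and $\Phi_*\Phi^*=4$. So $\Phi^*$ is injective, and the formula follows. The last statement holds by Lemma \ref{kunneth}.
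\end{proof}

\begin{corollary}\label{e6}
The cycle $x^8y^2z^2$ is a nonzero multiple of $[e]$ in $\Ch_S(\gInv(J))$.
\end{corollary}

\begin{proof}
We have $z^2=\lambda\,o^*[1]=\lambda[\gAut(J)]$. The inclusion $\gAut(J)\subset\gInv(J)$ has Rost multiplier $1$, so it respects $q$, $x$ and $y$. Now use the projection formula and Theorem \ref{top}.
\end{proof}

\section{Chow rings}

Let $G$ be any group of Rost type. For $d\in\mathcal D$, write $\xi_d$ for the one among the cycles $x$, $y$, $x^p$ (and $z$) that has codimension $d$.

\begin{proposition}\label{hopf}
The variety $G$ is $S$-split, and $\cH=\Ch_S(G)$ is a Hopf algebra. The $\xi_d$ form a basis of its space of primitive elements. The monomials in the $\xi_d$ with exponents less than $p$ form a basis of $\cH$.
\end{proposition}

\begin{proof}
By Theorem \ref{top} and Corollary \ref{e6}, $[e]$ is a multiple of $\prod\xi_d^{p-1}$. Pulling back under $(g,g')\mapsto g\inv g'$, we find that $\Delta_G$ is a multiple of
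\[
\prod_{d\in\mathcal D}(1\times\xi_d-\xi_d\times1)^{p-1}.
\]
So $G$ is $S$-split. By Lemma \ref{kunneth}, $\cH$ is a finite-dimensional commutative Hopf algebra generated by the primitive elements $\xi_d$.

By \cite[\S6]{MM}, such an algebra has a basis consisting of the monomials with exponents less than $p$ in a homogeneous basis of the primitive elements. Its top degree is therefore $p-1$ times the sum of the degrees in the latter basis. The $\xi_d$ are nonzero, they have distinct degrees, and $(p-1)\sum_{d\in\mathcal D}d=\dim G$. Hence they span the primitive elements.
\end{proof}

\begin{theorem}\label{chow}
The ring $\CH(G)\tens\Z_{(p)}$ is as stated in Theorem \ref{intro2}. For an Albert division algebra,
\[
\CH(E_1)\tens\Z_{(3)}=\Z_{(3)}[h]/(3h,\,h^3),\qquad\deg h=13.
\]
\end{theorem}

\begin{proof}
We use coefficients in $\Z_{(p)}$. The group $G$ is split over the residue field of each point of $S$. By Example \ref{split} and the localization sequence, the $\CH(S)$-module $\CH(G\times S)$ is generated by the powers of $\tilde x$. Since $p\tilde x=0$ and $\deg\CH_0(S)=p\Z_{(p)}$, the push-forward $\CH(G\times S)\to\CH(G)$ vanishes in positive codimensions. Its image contains $p\CH(G)$. Hence $\CH^i(G)=\cH^i$ for $i>0$.

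The elements $x^{p^2}$, $y^p$ and $z^3$ are primitive and their degrees are not in $\mathcal D$, so they vanish. Proposition \ref{hopf} shows that there are no further relations.

In view of Proposition \ref{diagonal}, the same argument applies to $E_1$, once we know that $\CH^{>0}(E_1)=0$ for the split algebra. Let $n$ and $\operatorname{tr}$ be the norm and the trace of the split octonions. In the usual coordinates,
\[
N=t_1t_2t_3-t_1n(c_1)-t_2n(c_2)-t_3n(c_3)+\operatorname{tr}(c_1c_2c_3).
\]
Project $E_1$ to $\A^{10}\setminus0$ by $(t_2,t_3,c_1)$. If $t_2t_3\neq n(c_1)$, the fiber is $\A^{16}$. Each of the other points is conjugate to $(1,0,0)$ under $\gSpin_{10}$ over its residue field. There the fiber is the product of $\A^9$ and the quadric $n=-1$, which is an affine bundle over $\A^4\setminus0$. So the projection is flat and its fibers have no Chow groups in positive codimension. Thus $\CH(E_1)$ is a quotient of $\CH(\A^{10}\setminus0)$.
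\end{proof}

\section{Motivic decomposition of compactifications of torsors}

Let $E$ be a right $G$-torsor and $S'$ the variety of Borel subgroups of the twist of $G$ by $E$. Put $K=F(E)$.

\begin{example}\label{twist}
The split form $G_0$ has smooth $G_0\times G_0$-equivariant compactifications, and all of them have split motives \cite[\S6]{KM}. Twisting one of them, we get a smooth compactification $X$ of $E$. Over $F(S\times S')$ the group $G$ is split and $E$ is trivial, so $M(X)$ is split over this field.
\end{example}

\begin{theorem}\label{torsormain}
Let $X$ be a smooth compactification of $E$ such that $M(X)$ is split over $F(S\times S')$. Then $X$ satisfies the nilpotence principle.

\noindent {\rm 1)} If $S_K$ is $p$-isotropic, $M(X)$ is a sum of shifts of $\cR_{S\times S'}$.

\noindent {\rm 2)} Otherwise there is a subset $I\subset\mathcal D$ such that
\[
M(X)\simeq\bigoplus_i\cU(i)^{\oplus n_i}\oplus M',\qquad\sum_in_it^i=P_{\mathcal D\setminus I}(t),
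\]
where $\cU$ is the indecomposable upper motive of $X$ and $M'$ is a sum of shifts of $\cR_{S\times S'}$. The motive $\cU_K$ is the sum of a split motive with Poincar\'e polynomial $P_I$ and of shifts of $\cR_K$. The set $I$ meets the sequence $p+1,\ p^2+1,\ p^2+p$ in an initial segment. The canonical $p$-dimension of $X$ is $(p-1)\sum_{d\in I}d$.

In both cases the decomposition of $M(X)$ into indecomposable summands is unique.
\end{theorem}

\begin{proof}
If a smooth projective variety $Z'$ is $p$-isotropic over the function field of a smooth projective variety $Z$, then $M(Z)$ is a summand of $M(Z\times Z')$. Indeed, some cycle on $Z\times Z'$ then pushes forward to $[Z]$. So $M(X\times S)$ is a summand of $M(X\times S\times S')$. By Lemma \ref{product} for $S\times S'$, it is a sum of shifts of $\cR_{S\times S'}$.

If $S_K$ is $p$-isotropic, $M(X)$ is a summand of $M(X\times S)$. This proves 1). In this case $M(X_K)$ is split, and the nilpotence principle follows from Rost's lemma.

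Let $S_K$ be $p$-anisotropic. The generic point of $E$ identifies $E_K$ with $G_K$. By Lemma \ref{infinity} and Proposition \ref{hopf}, $X_K$ is $S$-split and $\Ch_S(X_K)=\cH$. The motive of $X$ is split over $K(S)$, because $S'$ is rational over this field. Thus Corollary \ref{nilp} applies. It gives the nilpotence principle and the uniqueness.

\medskip

\noindent\emph{Step 1: rational cycles.} Let $\cA$ be the image of the restriction $\rho:\Ch_S(E)\to\Ch_S(E_K)=\cH$. By Lemma \ref{kunneth}, the action of $G$ gives a coaction
\[
\mu:\Ch_S(E)\to\Ch_S(E)\tens\cH,
\]
and $\rho$ is $\mu$ followed by the augmentation of $\Ch_S(E)$. By coassociativity, the coproduct maps $\cA$ into $\cA\tens\cH$. As $\cH$ is cocommutative, $\cA$ is a Hopf subalgebra. By \cite[\S6]{MM}, it is generated by its primitive elements. Set
\[
I=\{d\in\mathcal D:\ \xi_d\notin\cA\}.
\]
The algebra $\cA$ is stable under the Steenrod operations, so (\ref{adem}) gives the statement on the initial segment.

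Let $\cV$ be the span of the monomials in the $\xi_d$, $d\in I$, with exponents less than $p$. It is a subcoalgebra. By Proposition \ref{hopf}, multiplication $\cA\tens\cV\to\cH$ is an isomorphism of coalgebras and of $\cA$-modules. The Poincar\'e polynomials of $\cA$ and $\cV$ are $P_{\mathcal D\setminus I}$ and $P_I$.

\medskip

\noindent\emph{Step 2: rational correspondences.} Let $\cB\subset\End(\cH)$ be the graded algebra of operators induced by the elements of $\Ch(X\times X)$ of all codimensions. Let $\nu:E\times E\to G$ take $(w,wg)$ to $g$. By Lemma \ref{kunneth}, the group $\Ch_S(X\times X)=\Ch_S(E\times E)$ is spanned by the cycles $(\alpha\times1)\cdot\nu^*(\eta)$ with $\alpha\in\Ch_S(E)$ and $\eta\in\cH$.

Such a cycle acts as multiplication by $\rho(\alpha)$ followed by convolution with $\eta$. The degree pairing being perfect, the convolutions are exactly the operators by which the dual algebra $\cH^*=\cA^*\tens\cV^*$ acts on $\cH$. For a finite-dimensional Hopf algebra $\cA$, the products of the operators coming from $\cA^*$ and from $\cA$ span $\End(\cA)$ \cite[\S9.4]{Mont}. Therefore
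\[
\cB=\End(\cA)\tens\cV^*.
\]

The algebra $\cV^*$ is concentrated in nonpositive degrees, and its component of degree $0$ is $\F_p$. Choose a homogeneous basis of $\cA$ and let $e_{ij}$ be the matrix units. It follows that the $e_{jj}\tens1$ are primitive orthogonal idempotents of $\cB_0$ with sum $1$. The homogeneous elements $e_{ij}\tens1$ identify their images up to shift.

\medskip

\noindent\emph{Step 3: the decomposition.} Write $M(X)$ as a sum of motives with local endomorphism rings. Under the surjection $\End M(X)\to\cB_0$, each of the projectors goes to zero or to a primitive idempotent.

Let $M'$ be the sum of the summands of the first kind. Its projector vanishes in $\Ch_S(X_K\times X_K)=\End(\cH)$. By Lemma \ref{vanish}, $M'$ is a summand of $M(X\times S)$, hence a sum of shifts of $\cR_{S\times S'}$.

By the Krull-Schmidt theorem, the remaining idempotents are conjugate in $\cB_0$ to the $e_{jj}\tens1$. Lifting the matrix units, we get morphisms in both directions between any two of the corresponding summands, suitably shifted. Their compositions are invertible, since the endomorphism rings are local. So all these summands are shifts of the one that carries the class of a point. This is the upper motive $\cU$. The polynomials $P_I$ and $P_{\mathcal D\setminus I}$ are palindromic, so we obtain the numbers $n_i$ and, by Proposition \ref{criterion}, the description of $\cU_K$.

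\medskip

\noindent\emph{Step 4: canonical dimension.} It is the least dimension of a closed subvariety $Z\subset X$ such that $Z_K$ is $p$-isotropic. Put $r=(p-1)\sum_{d\in I}d$. The top class of $\cA$ comes from an $r$-dimensional cycle on $X$ and is numerically nontrivial over $K$. So some component of this cycle is $p$-isotropic over $K$.

Conversely, if $Z_K$ is $p$-isotropic, there is a correspondence of multiplicity $1$ supported on $X\times Z$. It induces an automorphism of $\cU$. As $\F_p(r)$ is a summand of $\cU_K$, the correspondence acts nontrivially on $\Ch_r(X_K)$. Hence $\dim Z\geq r$.
\end{proof}

\begin{example}
For the trivial torsor, $I=\emptyset$, and $M(X)$ is the sum of shifts of $\cR$ and of a split motive with Poincar\'e polynomial $P_{\mathcal D}$. For a generic torsor, $\Ch(E)=\F_p$, and the function field of $E$ is purely transcendental over the field of definition of $G$. So $I=\mathcal D$.
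\end{example}

\section{Motivic decomposition of Albert norm varieties}

We return to the notation of Section \ref{albert}. Here $\cR$ is the Rost motive of $g_3(J)$.

\begin{theorem}\label{albertmain}
Let $X$ be a smooth compactification of $E_c$ such that $M(X)$ is split over $F(S)$. Then $X$ satisfies the nilpotence principle, and $M(X)$ is the sum of the Rost motive $\cR'$ of $s=g_3(J)\cup(c)$ and of shifts of $\cR$. If $s\neq0$, this is the unique decomposition of $M(X)$ into indecomposable summands.
\end{theorem}

\begin{proof}
If $s=0$, then $E_c\simeq E_1$ by Lemma \ref{generic}. The statement follows from Propositions \ref{criterion} and \ref{diagonal}, with $\cR'=\F_3\oplus\F_3(13)\oplus\F_3(26)$.

Let $s\neq0$ and $K=F(X)$. By Theorem \ref{rost}, $M(X)=\cR'\oplus M'$. If $S_K$ were $3$-isotropic, $\cR'$ would be a summand of $M(X\times S)$ and, by Lemma \ref{product}, a sum of shifts of $\cR$. This is impossible, since the Poincar\'e polynomials of these motives are $1+t^{13}+t^{26}$ and $1+t^4+t^8$.

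So $J_K$ is a division algebra, and the first case applies over $K$. Corollary \ref{nilp} gives the nilpotence principle and the uniqueness. All three Tate summands of $M(X_K)$ lie in $\cR'_K$, so the projector of $M'$ vanishes in $\Ch_S(X_K\times X_K)$. By Lemmas \ref{vanish} and \ref{product}, $M'$ is a sum of shifts of $\cR$.
\end{proof}

\begin{example}\label{explicit}
Blow up $\P(J)$ along the Cayley plane $Y$ of the elements of rank one. The result is the wonderful compactification of the symmetric variety $N\neq0$. Its boundary consists of two smooth divisors meeting transversally, and $N$ vanishes along them to the orders $2$ and $1$. Take its normalization in the cubic cover $E_c$. The only singularity is of transversal type $\A^2/\mu_3$, with the scalar action, along the intersection of the two divisors. Blowing it up, we get a smooth compactification $X$ of $E_c$.

Over $F(S)$, a split maximal torus of $\gInv(J)$ has $27\cdot10$ fixed points on the wonderful compactification. They are rational and lie on both divisors. The fibers of $X$ over them are projective lines. So $M(X)$ is split over $F(S)$ by \cite[Theorem 3.3]{Brosnan}.

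Let $Q\subset\P^9$ be the split quadric. Over $F(S)$, the variety $X$ is the disjoint union of $E_1$, two bundles over $Y$ with fiber $\P^9\setminus Q$, and a $\P^1$-bundle over a $Q$-bundle over $Y$. Its Poincar\'e polynomial is therefore
\[
t^{12}(t^5-1)(t^9-1)+\frac{(t^9-1)(1+t^4+t^8)}{t-1}\Big(2t^9-2t^4+\frac{(1+t)(1+t^4)(t^5-1)}{t-1}\Big).
\]
Subtracting $1+t^{13}+t^{26}$ and dividing by $1+t^4+t^8$, we obtain
\[
M(X)\simeq\cR'\oplus\bigoplus_{i=1}^{17}\cR(i)^{\oplus(19-2|i-9|)}.
\]
\end{example}

\end{document}
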